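\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.5em,topsep=2pt,noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\depth}{depth}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}

\title[Products and powers of ideals]{Short Proofs of Miyashita's Theorems\\on Products and Powers of Ideals}
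\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Miyashita on graded ideals of height at least two in a positively graded polynomial ring. The first says that a Cohen--Macaulay ring defined by a product of two such proper ideals is never generically Gorenstein. We prove it by comparing three multiplicities, without using rigidity of Tor or Huneke's theorem on Gorenstein products. The second bounds the canonical trace ideal of a Cohen--Macaulay ring defined by a power, in characteristic zero. We read this bound off one homotopy on a free resolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=\kk[x_1,\ldots,x_n]$ be a polynomial ring over a field, graded by positive integers $w_i=\deg x_i$, and put $\m=(x_1,\ldots,x_n)$. For a graded quotient $R=S/K$ we write $\m_R=\m R$. Up to a shift, its canonical module is $\omega_R=\Ext_S^{\hgt K}(R,S)$. The \emph{canonical trace ideal} $\tr_R(\omega_R)$ is generated by the images of the $R$-linear maps $\omega_R\to R$. A Noetherian ring is \emph{generically Gorenstein} when its localizations at minimal primes are Gorenstein.

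Answering a question of Eisenbud and Herzog for unramified regular local rings, Huneke~\cite[Theorem~2]{Huneke} showed that a product of two proper ideals never defines a Gorenstein ring of codimension two or more. The first main theorem of Miyashita~\cite{Miyashita} weakens the Gorenstein hypothesis in the graded setting.

\begin{maintheorem}[Miyashita]\label{thm:products}
Let $I,J\subsetneq S$ be graded ideals with $\hgt(IJ)\geq2$. If $S/IJ$ is Cohen--Macaulay, then it is not generically Gorenstein.
\end{maintheorem}

The proof in \cite{Miyashita} uses Lichtenbaum's rigidity theorem~\cite{Lichtenbaum}, Auslander's depth formula~\cite{Auslander} and local cohomology to reach a minimal prime at which Huneke's theorem applies. Huneke's proof in turn uses the vanishing of Serre's intersection multiplicity and Lichtenbaum's theorem on partial Euler characteristics. We need none of these results. One exact sequence of Koszul homology shows that the multiplicity of $S/IJ$ exceeds the sum of those of $S/I$ and $S/J$, whereas Gorenstein duality at the minimal primes would give the opposite inequality. Cutting down to dimension zero and playing lengths against duality are ideas from \cite{Huneke}. The additional step is to carry a strict inequality from dimension zero back to a minimal prime. The argument works in every regular local ring containing a field (Theorem~\ref{thm:local}).

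Following \cite{HHS}, a Cohen--Macaulay ring $R$ with $\m_R\subseteq\tr_R(\omega_R)$ is called \emph{nearly Gorenstein}. The second main theorem of \cite{Miyashita} shows that cubes and higher powers do not define such rings.

\begin{maintheorem}[Miyashita]\label{thm:powers}
Let $\kk$ have characteristic zero, let $I\subsetneq S$ be a graded ideal with $\hgt I\geq2$, and let $k\geq2$ be such that $R=S/I^k$ is Cohen--Macaulay. Then
\[
\tr_R(\omega_R)\subseteq\m_R^{k-1},
\]
with equality when $I=\m$. Hence $R$ is not nearly Gorenstein for $k\geq3$.
\end{maintheorem}

Miyashita restricts to a general line, identifies the restriction of $\omega_R$ with a Tor module by the universal coefficient theorem over a discrete valuation ring, and bounds the exponent of that module. We keep his idea of playing the inclusion $I^j\subseteq I^{j-1}$ against multiplication by an element $f\in I$ of least order, but apply it directly to free resolutions. This gives a homotopy for $f^k$ with entries in $\m^{k-1}$, from which the theorem follows at once. The line and the module theory over it are no longer needed. Both proofs use that $I^j\subseteq I^{j-1}$ induces zero on Tor \cite[Proposition~3.5]{Maleki}, and we include a direct proof of this fact. In positive characteristic the same homotopy gives a weaker bound (Corollary~\ref{cor:any-characteristic}).

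\section{Products and colengths}

This section contains the proof of Theorem~\ref{thm:products}. We write $\ell$ for length and begin with an inequality that is implicit in the proof of \cite[Theorem~2]{Huneke}. We obtain it by Serre's reduction to the diagonal and the standard induction on Koszul homology (compare \cite[Chapters~IV and~V]{Serre}).

\begin{proposition}\label{prop:colength}
Let $T$ be a regular local ring of dimension $h\geq2$ containing a field, and let $I,J$ be primary to its maximal ideal. Then $\ell(T/IJ)>\ell(T/I)+\ell(T/J)$.
\end{proposition}

\begin{proof}
Only a quotient of $T$ by a power of its maximal ideal is involved. By Cohen's structure theorem we may therefore replace $T$ by a polynomial ring $L[y_1,\ldots,y_h]$ over a field, with $I$ and $J$ primary to $(y_1,\ldots,y_h)$.

The commuting operators $t_i=y_i\otimes1-1\otimes y_i$ are nilpotent on the nonzero finite-dimensional space $V=T/I\otimes_LT/J$. Write $A_r=H_0(t_1,\ldots,t_r;V)$ and $B_r=H_1(t_1,\ldots,t_r;V)$ for the Koszul homology. The Koszul complex of $t_1,\ldots,t_h$ on $T/I\otimes_LT$ is a free $T$-resolution of $T/I$. Hence $A_h=T/(I+J)$ and $B_h\cong\Tor_1^T(T/I,T/J)\cong(I\cap J)/IJ$, so that
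\[
\ell(T/IJ)-\ell(T/I)-\ell(T/J)=\ell(B_h)-\ell(A_h).
\]
For $1\leq r\leq h$, the long exact sequence of Koszul homology gives
\[
0\longrightarrow B_{r-1}/t_rB_{r-1}\longrightarrow B_r\longrightarrow A_{r-1}\xrightarrow{\ t_r\ }A_{r-1}\longrightarrow A_r\longrightarrow0,
\]
and thus $\ell(B_r)-\ell(A_r)=\ell(B_{r-1}/t_rB_{r-1})$. Nilpotence implies that every $A_r$ is nonzero. Taking $r=h-1$, we see that $B_{h-1}\neq0$. Then $B_{h-1}/t_hB_{h-1}\neq0$, and the case $r=h$ gives $\ell(B_h)>\ell(A_h)$.
\end{proof}

We recall three standard facts on multiplicity (see \cite[Theorems~14.7, 14.10 and~17.11]{Matsumura}). Let $R$ be a Noetherian local ring with a system of parameters $\theta=\theta_1,\ldots,\theta_d$. For a quotient $M$ of $R$, let $e(M)$ be its multiplicity with respect to $(\theta)$, taken to be zero if $\dim M<d$. Then $e(M)\leq\ell(M/\theta M)$, equality holds for $M=R$ if $R$ is Cohen--Macaulay, and
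\begin{equation}\label{eq:associativity}
e(M)=\sum_{\dim R/\p=d}\ell(M_\p)\,e(R/\p).
\end{equation}

Theorem~\ref{thm:products} is a special case of the following local statement.

\begin{theorem}\label{thm:local}
Let $(Q,\n)$ be a regular local ring containing a field, and let $I,J\subseteq\n$ be ideals with $\hgt(IJ)\geq2$ such that $R=Q/IJ$ is Cohen--Macaulay. Then $R_\p$ is not Gorenstein for some minimal prime $\p$ of $IJ$ containing $I+J$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:products} and~\ref{thm:local}]
By prime avoidance, choose $\theta=\theta_1,\ldots,\theta_d\in\n$ that are linearly independent modulo $\n^2$ and form a system of parameters of $R$. Then $T=Q/(\theta)$ is regular of dimension $\hgt(IJ)\geq2$, and Proposition~\ref{prop:colength} gives
\[
e(R)=\ell(T/IJT)>\ell(T/IT)+\ell(T/JT)\geq e(Q/I)+e(Q/J).
\]
By \eqref{eq:associativity}, there is a minimal prime $\p$ of $IJ$ such that the Artinian ring $A=R_\p$ satisfies
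\[
\ell(A)>\ell(A/IA)+\ell(A/JA).
\]
If one of $IA$ and $JA$ were the unit ideal, the other would be zero and the two sides would be equal. So $\p\supseteq I+J$. Since $JA\subseteq0:_AI$, we also get
\[
\ell\bigl(\Hom_A(A/IA,A)\bigr)\geq\ell(JA)>\ell(A/IA).
\]
Over an Artinian Gorenstein local ring, $\Hom_A(-,A)$ preserves length. Thus $A$ is not Gorenstein. For Theorem~\ref{thm:products}, take $Q=S_\m$, noting that proper graded ideals lie in $\m$.
\end{proof}

Miyashita also gives a version of Theorem~\ref{thm:products} under Serre's condition $(S_2)$ \cite[Theorem~2.1]{Miyashita}. It follows from Theorem~\ref{thm:local} as well.

\begin{corollary}\label{cor:s2}
Suppose that $R=S/IJ$ satisfies $(S_2)$, where $I$ and $J$ are nonzero proper graded ideals.
\begin{enumerate}
\item Assume $\max\{\hgt I,\hgt J\}\geq2$. Then each minimal prime $\p$ of $I+J$ is a minimal prime of $IJ$ at which $R$ is not Gorenstein.
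\item The ideals $I$ and $J$ are both principal exactly when $R$ is generically Gorenstein.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Put $Q=S_\p$ and $A=R_\p$, and extend $I$ and $J$ to $Q$. We first show that $\depth A\leq1$, by a form of Hartshorne's connectedness argument. The outer terms of the exact sequence
\[
0\longrightarrow(I\cap J)/IJ\longrightarrow A\longrightarrow Q/I\oplus Q/J\longrightarrow Q/(I+J)\longrightarrow0
\]
have finite length. If $\depth A\geq2$, then the first term vanishes and the remaining sequence splits. One of $Q/I$ and $Q/J$ then maps onto the local ring $A$, so $I=IJ$ or $J=IJ$, against Nakayama's lemma. Thus $\depth A\leq1$, and $A$ is Cohen--Macaulay by $(S_2)$.

If $IJ$ had height one in the factorial ring $Q$, it would be principal, being unmixed. Both factors would be invertible and so of height one, contrary to the assumption. Hence Theorem~\ref{thm:local} applies, and the only prime of $Q$ containing $I+J$ is $\p Q$.

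(ii) We remove a common divisor, as in \cite{Miyashita}. Let $R$ be generically Gorenstein, and write $IJ=gK$ with $g$ homogeneous and $K$ contained in no prime of height one. By (i), $\hgt(IJ)=1$, so $g$ is not a unit. Applying (i) to the product $(g)K$ shows that $K=S$. So $I$ and $J$ are invertible, and hence principal. Conversely, hypersurfaces are Gorenstein.
\end{proof}

\section{Powers and homotopies}

We turn to Theorem~\ref{thm:powers}. Fix a nonzero graded ideal $I\subsetneq S$. For $j\geq0$, let $(F^{(j)},\partial)$ be the minimal graded free resolution of the \emph{ideal} $I^j$. In particular $F^{(0)}=S$, placed in homological degree zero. Maps between these resolutions are $S$-linear but need not respect the internal grading. For $j\geq1$, let $\pi_j\colon F^{(j)}\to F^{(j-1)}$ be a chain map lifting the inclusion $I^j\subseteq I^{j-1}$.

The next statement is contained in \cite[Proposition~3.5]{Maleki}, where it is deduced from Herzog's description of Koszul cycles as used by Herzog and Huneke~\cite{HH}. The classical Cartan formula is enough to prove it.

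\begin{proposition}\label{prop:minimal}
If $\kk$ has characteristic zero, then $\pi_j(F^{(j)})\subseteq\m F^{(j-1)}$ for all $j\geq1$.
\end{proposition}

\begin{proof}
By minimality, we must show that $\Tor^S(I^j,\kk)\to\Tor^S(I^{j-1},\kk)$ is zero. Let $\Omega$ be the algebra of differential forms of $S$ over $\kk$, with $\deg dx_i=w_i$, and let $\iota$ be the $S$-linear antiderivation with $\iota(dx_i)=w_ix_i$. Then $(\Omega,\iota)$ is a Koszul complex resolving $\kk$, so the map in question is $H(I^j\Omega,\iota)\to H(I^{j-1}\Omega,\iota)$. The derivation $\iota d+d\iota$ multiplies $x_i$ and $dx_i$ by $w_i$, so it multiplies each homogeneous form by its degree. A nonzero homogeneous cycle $\xi\in I^j\Omega$ has degree $c>0$. Therefore $\xi=\iota(d\xi/c)$, and $d\xi\in I^{j-1}\Omega$ by the Leibniz rule.
\end{proof}

\begin{proposition}\label{prop:homotopy}
Let $\kk$ have characteristic zero and let $f\in I$. For each $j\geq1$ there is a map $\sigma_j\colon F^{(j)}\to F^{(j)}$, raising homological degree by one, such that
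\[
\sigma_j(F^{(j)})\subseteq\m^{j-1}F^{(j)}
\qquad\text{and}\qquad
\partial\sigma_j+\sigma_j\partial=f^j\ \text{ on }F^{(j)}_i\text{ for all }i\geq1.
\]
\end{proposition}

\begin{proof}
Lift multiplication by $f$ from $I^{j-1}$ to $I^j$ to a chain map $\mu_j\colon F^{(j-1)}\to F^{(j)}$. Both $f$ and $\mu_j\pi_j$ lift multiplication by $f$ on $I^j$, so $f-\mu_j\pi_j=\partial\tau_j+\tau_j\partial$ for some homotopy $\tau_j$. Since $\mu_1\pi_1$ vanishes in positive homological degrees, we may take $\sigma_1=\tau_1$. For $j\geq2$ set
\begin{equation}\label{eq:recursion}
\sigma_j=f^{j-1}\tau_j+\mu_j\sigma_{j-1}\pi_j.
\end{equation}
By induction and Proposition~\ref{prop:minimal}, both summands have image in $\m^{j-1}F^{(j)}$. In positive homological degrees,
\[
\partial\sigma_j+\sigma_j\partial=f^{j-1}(f-\mu_j\pi_j)+\mu_jf^{j-1}\pi_j=f^j.\qedhere
\]
\end{proof}

For $0\neq g\in S$, let $\ord g$ be the largest $r$ with $g\in\m^r$. This is the least ordinary degree of a monomial of $g$, so $\ord$ is additive on products.

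\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Put $F=F^{(k)}$ and $p=\hgt I-1\geq1$. As $R$ is Cohen--Macaulay, $F$ has length $p$, and $\omega_R\cong\Ext^p_S(I^k,S)$ is the cokernel of $\partial^*\colon F_{p-1}^*\to F_p^*$. Any map $\varphi\colon\omega_R\to R$ lifts to a map $F_p^*\to S$, which is evaluation at some $u\in F_p$. The coordinates of $u$ generate the image of $\varphi$, and $\partial u\in I^kF_{p-1}$ because $\varphi$ is defined on the cokernel (compare \cite[Corollary~3.2]{HHS}).

Choose a nonzero $f\in I$ of least order $a$, and let $\sigma_k$ be as in Proposition~\ref{prop:homotopy}. Since $p\geq1$ and $F_{p+1}=0$,
\[
f^ku=\sigma_k(\partial u)\in I^k\m^{k-1}F_p\subseteq\m^{ak+k-1}F_p.
\]
But $\ord f^k=ak$, so $u\in\m^{k-1}F_p$. This proves $\tr_R(\omega_R)\subseteq\m_R^{k-1}$.

The other assertions follow as in \cite{Miyashita}. When $I=\m$, each $s\in\m_R^{k-1}$ is killed by $\m_R$, so it lies in the image of a composite $\omega_R\twoheadrightarrow\kk\xrightarrow{1\mapsto s}R$. When $k\geq3$, the trace lies in $\m_R^2$, which is smaller than $\m_R$ because $I^k\subseteq\m^2$.
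\end{proof}

The characteristic entered only through Proposition~\ref{prop:minimal}. Over any field there is an integer $\rho\geq1$, depending on $I$, such that $\Tor^S(I^j,\kk)\to\Tor^S(I^{j-1},\kk)$ is zero for all $j>\rho$. This consequence of the Artin--Rees lemma is \cite[Lemma~3.1]{Maleki}.

\begin{corollary}\label{cor:any-characteristic}
Let $\kk$ be any field, let $\hgt I\geq2$, and let $\rho$ be as above. If $k\geq\rho$ and $R=S/I^k$ is Cohen--Macaulay, then $\tr_R(\omega_R)\subseteq\m_R^{k-\rho}$.
\end{corollary}

\begin{proof}
The recursion \eqref{eq:recursion} produces homotopies in any characteristic, and induction from $j=\rho$ gives $\sigma_j(F^{(j)})\subseteq\m^{j-\rho}F^{(j)}$. Conclude as in the proof of Theorem~\ref{thm:powers}.
\end{proof}

Miyashita conjectures that, in positive characteristic and for $n\geq2$, no power $I^k$ with $k\geq3$ of a graded $\m$-primary ideal defines a nearly Gorenstein ring \cite[Conjecture~3.3]{Miyashita}. Corollary~\ref{cor:any-characteristic} confirms this for $k\geq\rho+2$. We do not settle the remaining exponents.

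\end{document}
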